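\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}

\newtheorem{propo}{Proposition}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corollary}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\ZB}{\mathbf{Z}}
\newcommand{\CB}{\mathbf{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Gow's theorem beyond semisimple elements}
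\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all but finitely many quasisimple groups of Lie type of simply connected type, we show that the product of any two regular semisimple classes, inner or inner-diagonal, contains every non-central element of its coset, apart from one explicit family of exceptions involving transvections. We also remove all hypotheses on the ambient group from the Guralnick--Tiep extension of Gow's theorem.
\end{abstract}

\maketitle

Gow \cite[Theorem 2]{Gow} proved that every nontrivial semisimple element of a finite simple group of Lie type lies in the product of any two prescribed regular semisimple classes. Guralnick and Tiep carried this over to quasisimple groups $S$ of simply connected type \cite[Lemma 5.1]{GT1}. In \cite{GT2} they treated overgroups $G$ with $F^*(G)=\ZB(G)S$ and $|\ZB(G)|$ prime to the characteristic $p$, provided that $G/S$ is abelian-by-cyclic and has cyclic Sylow $p$-subgroups and a normal $p$-complement. These theorems reach only the elements at which the Steinberg character is nonzero, so they say nothing about the non-semisimple elements of $S$.

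Our aim is to remove the hypotheses on $G$ and to reach the remaining elements. Let $\GC$ be a simple, simply connected algebraic group of rank $r$ over $\overline{\FF}_p$, with a Steinberg endomorphism $F$ for which
$$S:=\GC^F$$
is quasisimple. (If $p=2$ we replace type $B_r$ by type $C_r$, which does not change $S$.) Let $G$ be \emph{any} finite group with $S\lhd G$. Call $x\in G$ \emph{regular} if $p\nmid|\CB_S(x)|$, and \emph{inner-diagonal} if it induces an inner-diagonal automorphism of $S$. We ask whether $g\in a^Sb^S$ when
\begin{equation}\label{hyp1}
a,b\in G\mbox{ are regular},\quad g\in abS,\quad g\notin\CB_G(S).
\end{equation}
The last condition costs nothing, as $z\in\CB_G(S)$ lies in $a^Sb^S$ exactly when $a^S=z(b^{-1})^S$. In Gow's original setting, our answer has the following consequence.

\begin{corollary}\label{simple}
Let $L$ be a finite simple group of Lie type of sufficiently large order, and let $A$, $B$ be any two regular semisimple classes of $L$. Then $AB$ contains every nontrivial element of $L$, except possibly for the transvections when $L$ is linear, unitary or symplectic, $B=A^{-1}$, and $A$ meets no proper parabolic subgroup.
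\end{corollary}

Our main result, Theorem \ref{main2}, determines $a^Sb^S$ exactly for all regular inner-diagonal $a,b$, once $|S|$ exceeds an absolute constant. Its proof uses Theorem \ref{main1}, which holds for all $S$ and $G$ and contains the main theorem of \cite{GT2}.

Non-semisimple elements have been covered before for special classes. Ellers and Gordeev \cite{EG} handle regular elements of a maximally split torus, Lev \cite{Lev} handles cyclic classes of $\GL_n$ one of which is triangularizable, and Orevkov \cite{Or} computes the class products in $\SU_3(q)$. Larsen, Taylor and Tiep \cite{LTT,LT1} cover the elements of large support by the square of a class whose characteristic polynomial is close to irreducible. The proofs of Thompson's conjecture in \cite{LT2} (for large groups) and \cite{LWZ} use one well-chosen class in each group. The closest result to ours is due to Sheinfeld \cite{Sh}. For large $n$, he shows that $AA^{-1}$ contains all elements of $\mathrm{PSL}_n(q)$ of support other than $1$, if $A$ is the class of the companion matrix of a power of an irreducible polynomial, or if $q=2$ and $A$ is any large class. The obstruction for transvections in $\GL_n(q)$ goes back to Uhlig, see \cite[\S1]{Sh}.

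\medskip
The group $G$ permutes the parabolic subgroups of $S$, so it acts on the building of $S$. The top reduced homology $M$ of the building affords an integer-valued character $\St$ of $G$ which extends the Steinberg character of $S$. Call $x\in G$ \emph{quasi-semisimple} if $\St(x)\neq0$. For the groups of \cite{GT2}, this is the condition imposed there on the $p$-parts of $a$, $b$ and $g$. Part (i) of the next lemma is essentially due to Feit \cite{F}, and the argument for (iii) is from \cite{GT2}. We include a proof since $G$ is arbitrary.

\begin{lemma}\label{st}
The following statements hold for $x\in G$.
\begin{enumerate}[\rm(i)]
\item If $x$ is quasi-semisimple, then $\St(x)=\pm|\CB_S(x)|_p$.
\item If $x$ induces a $p'$-automorphism of $S$, or normalizes two opposite Borel subgroups, or is regular, then $x$ is quasi-semisimple.
\item If $x\notin\CB_G(S)$ is quasi-semisimple, then $p$ divides $|x^S|$.
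\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P\leq S$ be a minimal $x$-invariant parabolic subgroup, with unipotent radical $U$. Then $U$ permutes regularly the parabolic subgroups $P'$ opposite to $P$. The union of the apartments containing the simplices $P$ and $P'$ is canonically the join of the sphere spanned by $P$ and $P'$ with the link of $P$, cf.\ \cite{CLT}. So its top homology $M_{P'}\leq M$ has dimension $|P/U|_p$. By the Solomon--Tits theorem the $M_{P'}$ span $M$, and hence $M=\bigoplus M_{P'}$.

Suppose that $x$ fixes $P'$. Its degree on the sphere is the sign of its action on the vertices of $P$. It fixes no nonempty simplex of the link, so it has trace $\pm1$ on the reduced homology of the link, by the Hopf trace formula. Thus its trace on $M_{P'}$ is a sign independent of $P'$. Hence $|\St(x)|$ is the number of $P'$ fixed by $x$, which is $0$ or $|\CB_U(x)|$. Now $|x^S|\St(x)/\St(1)$ is a value of a central character of $\langle S,x\rangle$, so $|\CB_S(x)|_p$ divides $\St(x)$, and (i) follows.

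\smallskip
(ii) In the first case $x$ fixes some $P'$ by Glauberman's lemma. In the second case take $P$ to be one of the two Borel subgroups. If $x$ is regular, then so is $x_{p'}$, because $|\CB_S(x_{p'})|\equiv|\CB_S(x)|\pmod p$. Hence $\St(x)\equiv\St(x_{p'})=\pm1\pmod p$.

\smallskip
(iii) Otherwise $|\St(x)|=\St(1)$ by (i), so $x$ is a scalar on $M$ and $[x,S]\leq\ZB(S)$. As $S$ is perfect, this forces $[x,S]=1$.
\end{proof}

We avoid any use of the structure of $G/S$ by working with characters of $S$ only. Let $\XC$ be the set of $\chi\in\Irr(S)$ invariant under both $a$ and $b$. For $\chi\in\XC$, afforded by a unitary representation $\Phi$, choose unitary matrices $A,B$ of determinant $1$ with $A\Phi(s)A^{-1}=\Phi(asa^{-1})$ and $B\Phi(s)B^{-1}=\Phi(bsb^{-1})$ for all $s\in S$. For $g=abs$ with $s\in S$, put
$$\alpha_\chi:=\tr A,\quad\beta_\chi:=\tr B,\quad\gamma_\chi(g):=\tr\bigl(AB\Phi(s)\bigr),\quad
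\Sigma(g):=\sum_{\chi\in\XC}\frac{\alpha_\chi\beta_\chi\overline{\gamma_\chi(g)}}{\chi(1)}.$$
Up to roots of unity, the three traces are the values at $a$, $b$, $g$ of extensions of $\chi$ to $\langle S,a\rangle$, $\langle S,b\rangle$, $\langle S,g\rangle$, respectively. Let $\nu(g)$ be the number of pairs $(x,y)\in a^S\times b^S$ with $xy=g$.

\begin{lemma}\label{frob}
For all $a,b\in G$ and $g\in abS$ we have $\nu(g)=|a^S||b^S|\Sigma(g)/|S|$.
\end{lemma}

\begin{proof}
Let $\hat x\in\mathbb{C}G$ denote the sum of $x^S$. Then $\nu(g)$ is the coefficient of $1$ in $\xi:=g^{-1}\hat a\hat b\in\mathbb{C}S$, that is, $|S|^{-1}\sum_{\chi\in\Irr(S)}\chi(1)\chi(\xi)$. If $e$ is the central idempotent of $\chi$, then $e\hat a=\hat ae=(aea^{-1})\hat a$, and likewise for $b$. So $\xi e=0$ unless $\chi\in\XC$. If a matrix $C$ satisfies $C\Phi(u)C^{-1}=\Phi(xux^{-1})$ for all $u\in S$, then Schur's lemma gives
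\begin{equation}\label{schur}
\Phi(x^{-1}\hat x)=\frac{|x^S|}{|S|}\,C^{-1}\sum_{u\in S}\Phi(u)C\Phi(u)^{-1}=\frac{|x^S|\tr C}{\chi(1)}\,C^{-1}.
\end{equation}
Substitute this in $\xi=s^{-1}\cdot b^{-1}(a^{-1}\hat a)b\cdot(b^{-1}\hat b)$ and take traces.
\end{proof}

Part (i) of the next theorem follows Gow's idea of isolating the Steinberg character modulo $p$.

\begin{theor}\label{main1}
Under the assumption \eqref{hyp1}, the following statements hold.
\begin{enumerate}[\rm(i)]
\item If $g$ is quasi-semisimple, then $g\in a^Sb^S$. In fact, $\nu(g)_p=|\CB_S(g)|_p$.
\item Suppose that $g=zu$, where $z\in\CB_G(S)\smallsetminus a^Sb^S$ and $u$ lies in the center of a Sylow $p$-subgroup of $S$. Then $g\in a^Sb^S$.
\end{enumerate}
\end{theor}

\begin{proof}
Fix a maximal ideal $\mathfrak p\ni p$ of the ring of algebraic integers. By Lemma \ref{st}, $\alpha_\St$ and $\beta_\St$ are roots of unity. By \cite{Hu}, every $\chi\neq\St$ in $\Irr(S)$ lies in a $p$-block of full defect.

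\smallskip
(i) Let $\St\neq\chi\in\XC$, and extend $\chi$ to a character $\tilde\chi$ of $H:=\langle S,g\rangle$. Note that $g^H=g^S$. A defect group of the block of $\tilde\chi$ contains a Sylow $p$-subgroup of $S$ \cite[Theorem 9.26]{N}, whereas $\CB_H(g)$ contains none, by Lemma \ref{st}(iii). By the min-max theorem \cite[Theorem 4.4]{N}, $|g^S|\tilde\chi(g^{-1})/\chi(1)\in\mathfrak p$. So $\chi$ contributes an element of $\mathfrak p$ to $|g^S|\Sigma(g)$. By Lemma \ref{st}(i), $\St$ contributes $|g^S|_{p'}$ times a root of unity. Hence the rational number
$$\frac{|\CB_S(a)||\CB_S(b)|}{|\CB_S(g)|}\,\nu(g)=|g^S|\Sigma(g)$$
is an integer prime to $p$.

\smallskip
(ii) We have $u\neq1$ and $z\in abS$, and $\Sigma(z)=0$ by Lemma \ref{frob}. The matrix defining $\gamma_\chi(z)$ is a scalar $\zeta_\chi$, a root of unity, and $\gamma_\chi(g)=\zeta_\chi\chi(u)$. If $\chi\neq\St$, then its block contains a character $\psi$ of $p'$-degree, so
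$$|u^S|\chi(u^{-1})/\chi(1)\equiv|u^S|\psi(u^{-1})/\psi(1)\equiv|u^S|\pmod{\mathfrak p}.$$
As $\St(u)=0$ and $p\nmid|u^S|$, we get $|u^S|\Sigma(g)\equiv|u^S|\bigl(\Sigma(z)-\alpha_\St\beta_\St\bar\zeta_\St\bigr)\not\equiv0\pmod{\mathfrak p}$.
\end{proof}

If one only assumes $gS\in(aS)^{G/S}(bS)^{G/S}$, as in \cite{GT2}, then Theorem \ref{main1}(i), applied to suitable $G$-conjugates of $a$ and $b$, gives $g\in a^Gb^G$.

From now on we also assume that
\begin{equation}\label{hyp2}
a\mbox{ and }b\mbox{ are inner-diagonal}.
\end{equation}
Note that $abs\in a^Sb^S$ if and only if $s=[a,u]^b[b,v]$ for some $u,v\in S$. This depends only on $s$ and on the automorphisms induced by $a$ and $b$, so we may replace $G$ by any group inducing them. One choice is $\tilde\GC^F$ for a regular embedding $\GC\leq\tilde\GC=\GC\ZB(\tilde\GC)$. The unipotent part of a regular $x\in\tilde\GC^F$ lies in $\CB_S(x)$ and so is trivial. Thus $\CB_\GC(x)$ is connected reductive, and it is a torus as $p\nmid|\CB_S(x)|$. So regular inner-diagonal elements are regular semisimple in the usual sense.

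We use the word \emph{transvection} only for elements of $\SL_n$, $\SU_n$ and $\Sp_n$. In $\Sp_4$ with $p=2$, it also covers the short root elements, which are the images of the ordinary transvections under a graph automorphism. The exceptional situation is the following:
\begin{equation}\label{exc}
\begin{array}{c}
g=z\tau\mbox{ with }\tau\in S\mbox{ a transvection and }z\in\CB_G(S)\cap a^Sb^S,\\
\mbox{and }b\mbox{ normalizes no proper parabolic subgroup of }S.
\end{array}
\end{equation}
This condition is also unaffected by a change of $G$.

\begin{lemma}\label{transv}
Assume \eqref{hyp1} and \eqref{hyp2}, and let $g=z\tau$ with $z\in\CB_G(S)$ and $\tau\in S$ a transvection. Then $g\in a^Sb^S$ if and only if \eqref{exc} fails.
\end{lemma}

\begin{proof}
We may assume that $\tau$ is an ordinary transvection, and that $G$ is the general linear or similitude group of the natural module. By Theorem \ref{main1}(ii) we may assume that $z\in a^Sb^S$. Then $g\in a^Sb^S$ if and only if $b\tau'\in b^S$ for some $\tau'\in\tau^S$.

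If $b$ normalizes a proper parabolic subgroup with unipotent radical $U$, then $bU=b^U$ because $\CB_U(b)=1$, and $U$ meets $\tau^S$. Conversely, let $b\tau'\in b^S$ with $\tau'=1+v\otimes\phi$. Since
$$\det(t-b\tau')=\det(t-b)\Bigl(1-\sum_{j\geq1}\phi(b^jv)t^{-j}\Bigr),$$
the nonzero $b$-invariant subspace spanned by the $b^jv$ lies in $\Ker\phi$. If there is a form, then $\Ker\phi=v^\perp$, so this subspace is totally isotropic. Its stabilizer in $S$ is a proper parabolic subgroup normalized by $b$.
\end{proof}

It remains to treat the case where
\begin{equation}\label{hyp3}
g\mbox{ is not the product of an element of }\CB_G(S)\mbox{ and a transvection in }S.
\end{equation}
We begin with groups of bounded rank. The \emph{corank} of a parabolic subgroup of $\GC$ is $r$ minus its semisimple rank.

\begin{lemma}\label{fix}
Let $h\in\GC$ be neither semisimple nor a central multiple of a transvection. If $\PC$ is a parabolic subgroup of corank $j\geq1$, then the fixed locus of $h$ on $\GC/\PC$ has codimension at least $j+1$.
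\end{lemma}

\begin{proof}
(i) Let $\PC$ be the standard maximal parabolic subgroup omitting the simple root $\alpha_i$, and suppose that the codimension is at most $1$. The same then holds for the unipotent part $u\neq1$ of $h$ and, by semicontinuity, for every element of $\overline{u^\GC}$.

Write a conjugate of $u$ as $\prod_{\beta\in\Psi}x_\beta(c_\beta)$, where $\Psi$ consists of positive roots and all $c_\beta\neq0$. If $\beta\in\Psi$ spans an extremal ray of the cone generated by $\Psi$, then some cocharacter is orthogonal to $\beta$ and positive on $\Psi\smallsetminus\{\beta\}$. So $x_\beta(c_\beta)\in\overline{u^\GC}$. Suppose that $\beta$ is short and $p$ is not the ratio of the squared root lengths. Choose a short root $\gamma$ with $\beta+\gamma$ a long root. Then $x_\gamma(1)$ conjugates $x_\beta(c_\beta)$ to $x_\beta(c_\beta)x_{\beta+\gamma}(c)$ with $c\neq0$, and the same argument puts a long root element in $\overline{u^\GC}$.

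Assume first that $\overline{u^\GC}$ contains a long root element $x_{-\alpha_0}(c)$, where $\alpha_0$ is the highest root. This element is central in the opposite maximal unipotent subgroup $\mathcal U^-$. So it fixes the cell $\mathcal U^-w\PC/\PC$ pointwise if the coefficient of $\alpha_i$ in $w^{-1}\alpha_0$ is at most $0$, and has no fixed point there otherwise. The cells of codimension at most $1$ are given by $w=1$ and $w=s_i$. Hence the coefficient of $\alpha_i$ in $\alpha_0$ is at most $\langle\alpha_0,\alpha_i^\vee\rangle$. This happens only in type $A_r$ with $i\in\{1,r\}$ and in type $C_r$ with $i=1$. Then $\GC/\PC$ is the projective space of the natural module or its dual, so $h$ has an eigenspace of codimension $1$. Not being semisimple, $h$ is a central multiple of a transvection, a contradiction.

In the remaining case there is a special isogeny from $\GC$ to the simply connected group with dual root system, and it maps $x_\beta(c_\beta)$ to a long root element. By the previous paragraph, the latter group has type $C_r$, so that $p=2$, and the image of $h$ is a transvection. Our convention on type $B_r$ forces $r=2$, again contrary to the hypothesis.

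\smallskip
(ii) Let $j\geq2$ and $C:=h^\GC$. Counting pairs $(y,x\PC)$ with $y\in C\cap x\PC x^{-1}$ shows that the codimension equals $\dim C-\dim(C\cap\PC)$. Let $Z$ be a component of $C\cap\PC$ of maximal dimension. It is not $\GC$-invariant, as $C$ generates $\GC$. The parabolic subgroups $\QC>\PC$ of corank $j-1$ generate $\GC$, so one of them does not normalize $Z$. The closure in $C$ of the union of the $\QC$-conjugates of $Z$ is irreducible, lies in $\QC$, and properly contains $Z$. Thus $\dim(C\cap\QC)>\dim(C\cap\PC)$, and we conclude by induction on $j$.
\end{proof}

We will use Gluck's bound \cite{Gl}: $|\chi(x)|/\chi(1)=O(q^{-1/2})$ for all nontrivial irreducible characters $\chi$ and non-central elements $x$ of a quasisimple group of Lie type over $\FF_q$. The device of reading off components from point counts over large fields is used for three regular classes in \cite{GT1}.

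\begin{propo}\label{variety}
Let $a_1,b_1\in\GC$ be regular semisimple, and let $h$ be as in Lemma \ref{fix}. Then
$$X:=\{x\in a_1^\GC\mid x^{-1}h\in b_1^\GC\}$$
has dimension $\dim\GC-2r$, and has exactly one irreducible component of this dimension.
\end{propo}

\begin{proof}
Give $\GC$ its split $\FF_p$-structure, and conjugate $a_1$ and $b_1$ into the split maximal torus. Let $Q$ run over the powers of $p$ with $a_1,b_1,h\in H:=\GC(\FF_Q)$. Let $B=UT$ be the standard Borel subgroup of $H$, $W$ the Weyl group, and $\Lambda$ the weight lattice. Then
$$|X(\FF_Q)|=\frac{|H|}{|T|^2}\sum_{\chi\in\Irr(H)}\frac{\chi(a_1)\chi(b_1)\overline{\chi(h)}}{\chi(1)}.$$
By the Lang--Weil estimate, it suffices to show that the sum tends to $1$ as $Q\to\infty$.

Since $a_1U=a_1^U$, the value $\chi(a_1)$ is the trace of $a_1$ on the $U$-fixed space. So it vanishes unless $\chi$ occurs in $\Ind_B^H\theta$ for some $\theta\in\Irr(T)$. Mackey's formula gives
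$$[\Ind_B^H\theta,\Ind_B^H\theta']=|\{w\in W\mid\theta^w=\theta'\}|.$$
Hence the $U$-fixed space has dimension at most $|W|$, and $|\chi(a_1)|,|\chi(b_1)|\leq|W|$.

Let $W_\theta$ be the stabilizer of $\theta$, and let $j=j(\theta)$ be the rank of $\Lambda^{W_\theta}$. A subgroup $W'\leq W$ with $\Lambda^{W'}$ of rank $j$ has at most $(Q-1)^j|H^1(W',\Lambda)|$ fixed points on $\Irr(T)\cong\Lambda/(Q-1)\Lambda$. So each $j$ accounts for $O(Q^j)$ characters $\chi$. By Gluck's bound, the nontrivial ones with $j=0$ contribute $O(Q^{-1/2})$.

If $j\geq1$, then after conjugating $\theta$ we may assume that $W_\theta$ lies in the Weyl group of a standard parabolic subgroup $P$ of corank $j$. Both $\Ind_B^P\theta$ and $\Ind_B^H\theta$ have inner product $|W_\theta|$ with themselves, so every irreducible constituent $\chi$ of the latter is induced from $P$. Thus $|\chi(h)|/\chi(1)$ is at most the proportion of points of $H/P$ fixed by $h$, which is $O(Q^{-j-1})$ by Lemma \ref{fix}. These characters contribute $O(Q^{-1})$.
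\end{proof}

\begin{propo}\label{bounded}
Assume \eqref{hyp1}, \eqref{hyp2} and \eqref{hyp3}. If $|S|$ is large enough in terms of $r$, then $g\in a^Sb^S$.
\end{propo}

\begin{proof}
(i) Suppose that $F$ is the Frobenius map of an $\FF_q$-structure, and take $G=\tilde\GC^F$. By Theorem \ref{main1}(i) we may assume that $g$ is not semisimple. The variety $X:=\{x\in a^\GC\mid x^{-1}g\in b^\GC\}$ is $F$-stable, and $|X^F|=\nu(g)$ because $\CB_\GC(a)$ and $\CB_\GC(b)$ are connected.

Write $a=a_1z_1$, $b=b_1z_2$, $g=hz_1z_2$ with $a_1,b_1,h\in\GC$ and $z_1,z_2\in\ZB(\tilde\GC)$. By \eqref{hyp3} and the uniqueness of the Jordan decomposition of $g$, the element $h$ satisfies the hypothesis of Lemma \ref{fix}. Over $\overline{\FF}_p$, $X$ is isomorphic to the variety of Proposition \ref{variety}. By \cite[\S6]{St}, the latter is cut out in $\GC$ by the $2r$ equations
$$f_i(x)=f_i(a_1),\qquad f_i(x^{-1}h)=f_i(b_1),$$
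where the $f_i$ are the characters of the fundamental Weyl modules. As $\GC$ and the $f_i$ are defined over $\mathbb Z$, the number of variables and the number and degrees of the equations are bounded in terms of $r$. By \cite[Theorem 1]{K}, the sum of the compactly supported Betti numbers of $X$ is at most some $C(r)$. With $d:=\dim\GC-2r$, the trace formula and Deligne's bound \cite{De} now give
$$\nu(g)\geq q^d-C(r)q^{d-1/2},$$
which is positive for large $q$.

\smallskip
(ii) Let $S$ be ${}^2B_2(q)$, ${}^2G_2(q)$ or ${}^2F_4(q)$, with $q$ an odd power of $p$. We may take $G=S$. Put $(d,e,f)=(2,2,1)$, $(3,3,1)$, $(9,15,2)$, respectively. By \cite{Su,Wa,Shi}, $|\CB_S(g)|=O(q^e)$ and $S$ has $O(q^f)$ classes. Moreover, all but boundedly many $\chi\in\Irr(S)$ satisfy $\chi(1)\gg q^d$. (For ${}^2F_4(q)$, a non-unipotent character has degree at least $|s^S|_{p'}\gg q^9$ for some semisimple $s\neq1$.) By the Cauchy--Schwarz inequality, the sum of $|\chi(g)|/\chi(1)$ over these characters is $O(q^{(e+f)/2-d})=O(q^{-1/2})$. Gluck's bound gives the same estimate for the other nontrivial characters. Character values at regular semisimple elements are bounded in terms of the rank, see \cite[\S1]{GLT}. So $\Sigma(g)=1+O(q^{-1/2})$.
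\end{proof}

We turn to large rank. Let $S$ be $\SL_n(q)$, $\SU_n(q)$, $\Sp_n(q)$ or $\Spin^\epsilon_n(q)$, with $n\geq200$. Let $V=K^n$ be the natural module, where $K=\FF_{q^2}$ in the unitary case and $K=\FF_q$ otherwise. Let $\Delta$ be $\GL(V)$ in the linear case, and the full similitude group of the form otherwise. It acts on $S$, and we take
$$G:=S\rtimes\Delta.$$
This group acts on $V$ through the homomorphism $\pi:G\to\Delta$ which is the natural map on $S$ and the identity on $\Delta$. The elements acting as scalars form $\CB_G(S)$. The group $S\cap\Ker\pi$ has order $2$ for spin groups with $q$ odd, and is trivial otherwise. In the linear case every element of $\GL(V)$ counts as an isometry.

Let $Y$ be a subspace of dimension at most $n/20$. Then
\begin{equation}\label{witt}
\mbox{every injective isometry }Y\to V\mbox{ is induced by an element of }S.
\end{equation}
This follows from Witt's lemma, since the isometries fixing $Y$ pointwise meet every coset of $\pi(S)$ in the isometry group. Let $S_Y$ be the pointwise stabilizer of $Y$ in $S$. If $V$ carries a form and $h\in G$ acts as an isometry, then
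\begin{equation}\label{comm}
[V,h]\leq Y\mbox{ implies }[S_Y,h]=1.
\end{equation}
Indeed, for $s\in S_Y$ we have $[V,h]\leq\CB_V(s)$ and $[V,s]\leq Y^\perp\leq\CB_V(h)$. So $s\mapsto[s,h]$ is a homomorphism $S_Y\to S\cap\Ker\pi$. It is trivial because $S_Y$, an extension of a $p$-group by a quasisimple classical group, is generated by $p$-elements.

We also use Warning's theorem \cite[Theorem 6.11]{LN}: if polynomials over $\FF_q$ in $N$ variables, with degrees summing to $d<N$, have a common zero in $\FF_q^N$, then they have at least $q^{N-d}$ such zeros.

\begin{propo}\label{large}
Assume \eqref{hyp1} and \eqref{hyp2}, and suppose that $\rank(\pi(g)-\lambda)>n/20$ for all $\lambda\in K$. If $n$ exceeds an absolute constant, then $g\in a^Sb^S$.
\end{propo}

\begin{proof}
We rely on the following results, in which $1_S\neq\chi\in\Irr(S)$ and $x\in S$.
\begin{enumerate}[\rm(a)]
\item For an absolute constant $0<c\leq1$ we have $|\chi(x)|\leq\chi(1)^{1-c\log|x^S|/\log|S|}$ \cite[Theorem A]{LT1}.
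\item For each $\eps>0$ there is $\delta>0$, independent of $S$, such that $|\CB_S(x)|\leq|S|^\delta$ implies $|\chi(x)|\leq\chi(1)^\eps$ \cite[Theorem 1.3]{GLT}.
\item For each $t>0$ we have $\sum_{\chi\neq1_S}\chi(1)^{-t}\to0$ as $r\to\infty$, uniformly in $q$ \cite[Theorem 1.2]{LS}.
\item The class number $k(S)$ is at most $27.2q^r$ \cite{FG}, and $\chi(1)\geq(q^r-1)/2$ \cite{LaS}.
\end{enumerate}
In particular, $k(S)$ and $|\CB_S(a)|\leq(q+1)^r$ are both $|S|^{o(1)}$ as $n\to\infty$, and $2|\CB_S(a)|\leq\chi(1)^2$ for large $n$.

\smallskip
(i) First we show that $|g^S|\geq|S|^{1/100}$. Take a maximal family $v_1,\ldots,v_{m'}$ such that the $2m'$ vectors $v_i,gv_i$ are linearly independent, and let $Y$ be their span. Then $gv\in Y+Kv$ for all $v\notin Y$, so on a complement to $Y$ the element $g$ acts as a scalar $\lambda$ modulo $Y$. Hence $(g-\lambda)V\leq Y+gY$, and $m'\geq m:=\lceil n/80\rceil$.

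The $\CB_S(g)$-orbit of $(v_1,gv_1,\ldots,v_m,gv_m)$ has length at most $|K|^{nm}$. By \eqref{witt}, its $S$-orbit consists of all independent tuples isometric to it. Building such a tuple one vector at a time, we must satisfy fewer than $2m$ linear equations over $K$ and at most one quadratic equation over $\FF_q$, and avoid fewer than $|K|^{2m}$ vectors. By Warning's theorem there are at least $|K|^{n-2m-2}$ choices at each step. So $|g^S|\geq|K|^{m(n-4m-4)}\geq|K|^{n^2/100}\geq|S|^{1/100}$.

\smallskip
(ii) Let $1_S\neq\chi\in\XC$. At most $k(S)|S|^{1/200}$ elements of $S$ lie in classes of size at most $|S|^{1/200}$. Taking traces in \eqref{schur}, and using (a) and (i), we obtain for large $n$ that
$$\frac{|\gamma_\chi(g)|^2}{\chi(1)^2}=\frac1{|g^S|}\sum_{y\in g^S}\frac{\chi(g^{-1}y)}{\chi(1)}\leq\chi(1)^{-c/200}+|S|^{-1/400}\leq\chi(1)^{-2\eta},$$
where $\eta:=c/800$.

\smallskip
(iii) We transfer (b) to the coset $aS$ by means of tensor powers, in the spirit of \cite{GLT}. Let $\eps:=\eta/8$, take $\delta$ from (b), and fix an integer $j\geq1/\eps$. Let $\tilde\chi$ extend $\chi$ to $\langle S,a\rangle$. The average of the character $|\tilde\chi|^{2j}$ over $aS$ is the trace of $a$ on the $S$-fixed space of the corresponding module, so it is at most the dimension of that space. Therefore
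$$\frac{|\alpha_\chi|^{2j}}{|\CB_S(a)|}\leq\frac1{|S|}\sum_{x\in S}|\chi(x)|^{2j}\leq\chi(1)^{2j\eps}+k(S)|S|^{-\delta}\chi(1)^{2j}.$$
Let $n$ be large. If $\chi(1)^{2j}\leq|S|^{\delta/2}$, this gives $|\alpha_\chi|^{2j}\leq2|\CB_S(a)|\chi(1)^{2j\eps}\leq\chi(1)^{4j\eps}$. Otherwise, the first inequality with $1$ in place of $j$ gives $|\alpha_\chi|^2\leq|\CB_S(a)|\leq|S|^{\eps\delta/j}\leq\chi(1)^{4\eps}$. In both cases $|\alpha_\chi|\leq\chi(1)^{\eta/4}$, and the same holds for $\beta_\chi$. By (ii) and (c),
$$|\Sigma(g)-1|\leq\sum_{\chi\neq1_S}\chi(1)^{-\eta/2}<1.\qedhere$$
\end{proof}

When $g$ has a large eigenspace, we will factor it into pseudo-reflections, apply Theorem \ref{main1} to each factor, and glue the solutions together along a large torus. The gluing needs the following estimate, obtained by Kloosterman's fourth moment method.

\begin{lemma}\label{equi}
Let $R$ be $\FF_{Q^2}$ or $\FF_Q\times\FF_Q$, with its nontrivial $\FF_Q$-automorphism $t\mapsto\bar t$. Let $T_0$ be a subgroup of $\{t\in R\mid t\bar t=1\}$, and let $J$ be a coset of an additive subgroup of index $d$ in $R$. Then $|T_0\cap J|\geq|T_0|/d-2Q^{3/4}$.
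\end{lemma}

\begin{proof}
For an additive character $\psi$ of $R$ put $f(\psi):=\sum_{t\in T_0}\psi(t)$. It suffices to show that $|f(\psi)|\leq2Q^{3/4}$ for $\psi\neq1$. If $t_1,t_2\in T_0$ and $s=t_1+t_2\neq0$, then $\bar s=s/(t_1t_2)$. So $s$ is a unit, and it determines $t_1t_2$ and hence $\{t_1,t_2\}$. Thus $t_1+t_2=t_3+t_4$ has at most $3|T_0|^2$ solutions in $T_0$, and $\sum_\psi|f(\psi)|^4\leq3Q^2|T_0|^2$. Now $T_0$ acts freely on the nontrivial $\psi$, and $f$ is constant on the orbits. So $|f(\psi)|^4\leq3Q^2(Q+1)\leq16Q^3$.
\end{proof}

For $c,c',h\in G$, write $c\xrightarrow{h}c'$ if $xh=y$ for some $x\in c^S$ and $y\in(c')^S$. This depends only on the $S$-class of $h$.

Suppose for the moment that $V$ is orthogonal, or symplectic with $p=2$; in the latter case every vector counts as singular. For a basis $v,w$ of a totally singular plane, let $\sigma(v,w)$ be the unique $p$-element of $S$ acting as
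$$x\mapsto x+(x,v)w-(x,w)v.$$
It is central in a Sylow $p$-subgroup of $S$. For any totally singular subspace $Y$, the map $v\wedge w\mapsto\sigma(v,w)$ extends to a homomorphism $\wedge^2Y\to S$. A \emph{Siegel product} of length $m$ is an element $\prod_{i=1}^m\sigma(v_i,w_i)$, where the $v_i,w_i$ form a basis of a totally singular subspace. By \eqref{witt}, those of a given length $m\leq n/40$ form a single $S$-class.

\begin{lemma}\label{siegel}
Let $h$ be a Siegel product of length $m$, where $1\leq m\leq n/40$. If $c,c'\in G$ are regular and inner-diagonal and $c'\in cS$, then $c\xrightarrow{h}c'$.
\end{lemma}

\begin{proof}
The conclusion holds for $m=0$ if $c'\in c^S$, and for $m=1$ otherwise, by Theorem \ref{main1}(ii). So suppose that $xh'=y$, where $x\in c^S$, $y\in(c')^S$, and $h'$ is a Siegel product of length $m-1$. Put $Y:=[V,h']$ and $k:=\dim Y<n/20$, and let $\mu$ be the multiplier of the similitude $\pi(y)$.

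By Warning's theorem, at least $q^{n-3k-6}$ singular vectors $v$ satisfy
$$(v,yv)=(v,y^2v)=0\quad\mbox{and}\quad v,\,yv,\,y^2v\in Y^\perp.$$
Among any three weights of $V$, two differ by a root. As $\pi(y)$ is regular semisimple, its eigenvalues therefore have multiplicity at most $2$. So at most $q^3\cdot q^{k+4}$ vectors $v$ satisfy $f(y)v\in Y$ for some nonzero polynomial $f$ of degree at most $2$. Since $n>4k+13$, we can choose $v$ so that $Y+\langle v,yv,y^2v\rangle$ is totally singular of dimension $k+3$. For $u:=\sigma(yv,y^2v)$ we have
$$\rho:=y^{-1}uy\cdot u^{-1}=\sigma(\mu v,yv)\,\sigma(y^2v,yv)=\sigma(\mu v+y^2v,\,yv).$$
Hence $h'\rho$ is a Siegel product of length $m$, and $xh'\rho=uyu^{-1}$.
\end{proof}

\begin{propo}\label{small}
Assume \eqref{hyp1}, \eqref{hyp2} and \eqref{hyp3}, and let $n\geq200$. If $k:=\rank(\pi(g)-\lambda)\leq n/20$ for some $\lambda\in K$, then $g\in a^Sb^S$.
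\end{propo}

\begin{proof}
(i) The similitude $\lambda^{-1}\pi(g)\neq1$ fixes pointwise a subspace of dimension greater than $n/2$, so it is an isometry. We factor it in the classical manner of Dieudonn\'e and Wall.

Let $h\neq1$ be an isometry and $N:=h-1$. Suppose that a hyperplane $H\geq\CB_V(h)$ contains neither $x$ nor $hx$, and let $\rho$ fix $H$ pointwise and send $x$ to $hx$. Then $h\rho^{-1}$ fixes $\CB_V(h)$ and $hx$, so $[V,h]=[V,h\rho^{-1}]\oplus[V,\rho]$. In the linear case such $x$ and $H$ always exist. If there is a form and $(x,Nx)\neq0$, we take $H=(Nx)^\perp$, and then $\rho$ is an isometry.

Suppose instead that $(x,Nx)=0$ for all $x$. This is impossible in the unitary case. In the symplectic case with $p>2$ it makes $h$ self-adjoint, so $h^2=1$. In the other cases, $[V,h]$ is totally singular and $(x,Ny)$ is a non-degenerate alternating form on $V/\CB_V(h)$. A symplectic basis for this form shows that $h$ is the image of a Siegel product.

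Iterating, and lifting the factors to $G$, we obtain
$$g=z\rho_1\cdots\rho_l,\qquad z\in\CB_G(S),$$
where the $\rho_i$ act as isometries and the subspaces $[V,\rho_i]$ are independent, of total dimension $k$. Each $[V,\rho_i]$ is a line, except that $\rho_1$ may be a Siegel product, or may act as a symplectic involution with $p>2$. Transvections are lifted to elements of $S$.

Any $\rho_i$ which is neither a transvection nor a Siegel product is quasi-semisimple, by Lemma \ref{st}(ii). Indeed, either $\pi(\rho_i)$ is a $p'$-element, or it is an orthogonal reflection with $p=2$. Such a reflection is trivial on a hyperbolic subspace of codimension $2$, and so normalizes two opposite Borel subgroups.

Put $c_0:=a^{-1}z$ and $c_l:=b$. We must prove that $c_0\xrightarrow{\rho_1\cdots\rho_l}c_l$. If $l=1$, this follows from \eqref{hyp3}, Theorem \ref{main1}(i) and Lemma \ref{siegel}. So assume that $l\geq2$.

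\smallskip
(ii) Next we choose $c_i\in c_{i-1}\rho_iS$ successively for $0<i<l$. Decompose $V=V_1\oplus V_0$, orthogonally if there is a form, as follows. In the linear and symplectic cases, $V_0=0$. In the unitary case, $\dim V_1$ is odd and $\dim V_0\leq1$. In the orthogonal case, $V_1$ has even dimension and minus type; $V_0$ is anisotropic (possibly zero) if the coset $c_{i-1}\rho_iS$ is inner-diagonal, and $\dim V_0=2$ if it is not.

Identify $V_1$ with a field $E\supset K$, as in the usual construction of a Singer cycle. Let $T$ be the cyclic group of isometries that are trivial on $V_0$ and act on $E$ by multiplication. In the linear case $T=E^\times$, and we put $Q:=|E|$. Otherwise $E=\FF_{Q^2}$ and $T=\{t\mid t\bar t=1\}$. In all cases $Q\geq q^{n/2-1}$.

The coset $c_{i-1}\rho_iS$ contains an element $c$ which preserves $V_0$ and acts on $E$ by multiplication. Indeed, the rational points of any maximal torus of the connected similitude group meet all inner-diagonal cosets of $\pi(S)$, and for the other cosets we multiply by a reflection of $V_0$. For any such $c$, the group $T_0:=T\cap\pi(\CB_S(c))$ has index at most $q+1$ in $T$. (For spin groups with $q$ odd, the spinor norm and the commutator with $c$ each cost a factor of at most $2$.) So
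\begin{equation}\label{t0}
|T_0|\geq(Q-1)/(q+1)\geq Q/q^2.
\end{equation}

Multiplying $c$ by lifts of elements of $T_0$, we get at least $Q/q^2$ different multiplications by elements $e\in E$. At most $2+nQ^{2/3}$ of these $e$ lie in proper subfields: when there is a form, $e\bar e$ is fixed, so at most two of them lie in $\FF_Q$. As $Q/q^2>2+nQ^{2/3}+2n$, we can choose $c_i$ so that its characteristic polynomial $f_i$ on $V_1$ is irreducible and divides neither the characteristic polynomial of $c_{i-1}$ nor that of $c_l$. Once all the choices are made, $f_i$ does not divide that of $c_{i+1}$ either: for $i+1<l$ this would force $f_i=f_{i+1}$.

The group $\pi(\CB_S(c_i))$ lies in the product of $T$ and the isometry group of $V_0$. The only possible elements of order $p$ in this product are orthogonal reflections, which are not in $\pi(S)$. So $c_i$ is regular. Also $c_i\notin c_{i-1}^S$ for $1\leq i\leq l$, and $c_l\in c_{l-1}\rho_lS$. Theorem \ref{main1} and Lemma \ref{siegel} now give
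\begin{equation}\label{step}
c_{i-1}\xrightarrow{\rho_i}c_i\quad\mbox{for }1\leq i\leq l.
\end{equation}

For $y\in c_i^S$ with $0<i<l$, let $V_1(y)$ and $V_0(y)$ be the corresponding summands of $V$. Put $V_0(y):=0$ for $y\in c_l^S$. Suppose that $y\in c_i^S$ with $0<i<l$, and that $y\rho\in c_{i\pm1}^S$, where $\rho$ acts as an isometry with $\dim[V,\rho]=1$. Then
\begin{equation}\label{avoid}
[V,\rho]\cap V_0(y)=0.
\end{equation}
Otherwise $\rho$ is trivial on $V_1(y)$, and $f_i$ divides the characteristic polynomial of $y\rho$.

\smallskip
(iii) Put $h_i:=\rho_1\cdots\rho_i$ and $Y_i:=\bigoplus_{j\leq i}[V,\rho_j]$. We prove by induction on $i$ that
$$xh_i=y\quad\mbox{and}\quad Y_i\cap V_0(y)=0\quad\mbox{for some }x\in c_0^S,\ y\in c_i^S.$$
The case $i=l$ will finish the proof. For $i=1$ use \eqref{step}. The intersection is zero by \eqref{avoid} if $Y_1$ is a line. Otherwise either $V_0(y)=0$, or $Y_1$ is totally singular and $V_0(y)$ is anisotropic.

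Let $i\geq2$, and take $x,y$ as given by the case $i-1$. Write $Y:=Y_{i-1}$, and let $E$, $T$, $T_0$, $Q$ refer to $y$. By \eqref{step} there is $u\in S$ with
$$y':=y\cdot u\rho_iu^{-1}\in c_i^S.$$
Let $w$ span $[V,\rho_i]$, and put $w':=uw$. We will conjugate $u\rho_iu^{-1}$ by an element of $\CB_S(y)$ so as to put it in the right position relative to $h_{i-1}$. Since $k\leq n/20$, $n\geq200$ and $Q\geq q^{n/2-1}$, it follows from \eqref{t0} that
\begin{equation}\label{num}
|T_0|q^{-2k}-2Q^{3/4}>Q^{3/4}\geq q^{2k+6}.
\end{equation}

\smallskip
Suppose first that $V$ carries a form. We claim that some $t\in T_0$ satisfies
\begin{equation}\label{cond}
(tw',v)=(w,v)\mbox{ for all }v\in Y,\qquad Y\cap t\bigl(Kw'+V_0(y')\bigr)=0.
\end{equation}
Write $w'=w_1+w_0$ with $w_j\in V_j(y)$; here $w_1\neq0$ by \eqref{avoid}. The first condition reads $(tw_1,v)=(w-w_0,v)$ for all $v\in Y$. Since $Ew_1=V_1(y)$ and $Y\cap V_1(y)^\perp=0$, its solutions $t\in E$ form a coset of an additive subgroup of index $|Y|\leq q^{2k}$. Every nonzero vector of $Y$ has trivial stabilizer in $T$, so the second condition excludes at most $|Y||K|^3\leq q^{2k+6}$ elements $t$. The claim follows from Lemma \ref{equi} and \eqref{num}.

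Lift $t$ to $\CB_S(y)$. By \eqref{cond}, the map which is the identity on $Y$ and sends $w$ to $tuw$ is an injective isometry on $Y_i$. By \eqref{witt} it is induced by some $s\in S$. By \eqref{comm}, $s$ centralizes $h_{i-1}$ and $s^{-1}tu$ centralizes $\rho_i$. Hence
\begin{equation}\label{glue}
x\cdot sh_is^{-1}=xh_{i-1}\cdot tu\rho_iu^{-1}t^{-1}=ty't^{-1}.
\end{equation}
Moreover, $sY_i=Y\oplus Ktw'$ meets $tV_0(y')$ trivially, by \eqref{cond} and because $w'\notin V_0(y')$ by \eqref{avoid}. Conjugating \eqref{glue} back by $s$ completes the induction step.

\smallskip
In the linear case write $\pi(\rho_j)=1+w_j\otimes\phi_j$, with $w_i=w$, and put $\phi':=\phi_iu^{-1}$. The $w_j$ are independent, and so are the $\phi_j$, since $l=k$. This time we need $t\in T_0$ with
$$\phi_j(tw')=\phi_j(w_i)\quad\mbox{and}\quad\phi'(t^{-1}w_j)=\phi_i(w_j)\quad\mbox{for all }j<i,$$
and with $tw'\notin Y$ and $\phi't^{-1}\notin\langle\phi_1,\ldots,\phi_{i-1}\rangle$. The equations say that $(t,t^{-1})$ lies in a coset of an additive subgroup of index $q^{2(i-1)}$ in $E\times E$. The other two conditions exclude at most $2q^k$ elements. So $t$ exists by Lemma \ref{equi} and \eqref{num}.

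As $n>2i$, the group $\SL(V)$ is transitive on the systems of $i$ independent vectors and $i$ independent functionals with a given matrix of pairings. So some $s\in S$ fixes $w_j$ and $\phi_j$ for all $j<i$, and sends $(w_i,\phi_i)$ to $(tw',\phi't^{-1})$. Since $\pi$ is injective on each coset of $S$, we again obtain \eqref{glue}.
\end{proof}

\begin{theor}\label{main2}
There is an absolute constant $N_0$ with the following property. Suppose that $|S|>N_0$, that $a,b\in G$ are regular and inner-diagonal, and that $g\in abS\smallsetminus\CB_G(S)$. Then $g\in a^Sb^S$, unless all of the following conditions hold.
\begin{enumerate}[\rm(a)]
\item $S$ is $\SL_n(q)$, $\SU_n(q)$ or $\Sp_n(q)$, and $g=z\tau$ with $z\in\CB_G(S)$ and $\tau\in S$ a transvection.
\item $a$ is $S$-conjugate to $zb^{-1}$.
\item $b$ normalizes no proper parabolic subgroup of $S$.
\end{enumerate}
If {\rm(a)--(c)} hold, then $g\notin a^Sb^S$.
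\end{theor}

\begin{proof}
Conditions (a)--(c) restate \eqref{exc}. If (a) holds, apply Lemma \ref{transv}. Otherwise \eqref{hyp3} holds. By Propositions \ref{large} and \ref{small}, there is an absolute constant $r_0$ such that $g\in a^Sb^S$ whenever $r>r_0$. For $r\leq r_0$ use Proposition \ref{bounded}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{simple}]
As $L$ is large, $L=S/\ZB(S)$ with $|S|>N_0$. Since $p\nmid|\ZB(S)|$, the elements of $A$ and $B$ lift to regular elements of $S$. Now apply Theorem \ref{main2} with $G=S$.
\end{proof}

Taking $(a^{-1},a)$ in place of $(a,b)$ in Theorems \ref{main1} and \ref{main2}, we also strengthen the statement on commutators in \cite[Corollary 1]{GT2}.

\begin{corollary}
Let $a\in G$ be regular and $s\in S\smallsetminus\ZB(S)$. In each of the following cases, $s$ is $S$-conjugate to $[a,u]$ for some $u\in S$.
\begin{enumerate}[\rm(a)]
\item $s$ is semisimple.
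\item $|S|>N_0$, $a$ is inner-diagonal, and either $s$ is not a transvection or $a$ normalizes a proper parabolic subgroup; here, if $a$ normalizes no proper parabolic subgroup, the central multiples of transvections are excluded as well.
\end{enumerate}
\end{corollary}

Some lower bound on $|S|$ is needed in Theorem \ref{main2}. In $\SL_3(2)$, let $a=b$ have order $7$ and let $g$ have order $4$. Only the characters of degree $1$ and $3$ contribute to $\Sigma(g)$, and with $\zeta=(-1+\sqrt{-7})/2$ we get $\Sigma(g)=1+(\zeta^2+\bar\zeta^2)/3=0$. We have not computed $N_0$ or listed the small exceptions. When $a$ or $b$ is not inner-diagonal, our results cover only the elements $g$ of Theorem \ref{main1}.

\end{document}
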